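\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ct}{\operatorname{CT}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\e}{\operatorname{E}}
\newcommand{\st}{\operatorname{Strict}}

\numberwithin{equation}{section}

\begin{document}

\title[Constant term formulas for Gog trapezoids]{A direct proof of the constant term formulas for truncated monotone triangles and Gog trapezoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fischer obtained constant term formulas for refined enumerations of Gog trapezoids and Gog pentagons from a weighted enumeration of truncated monotone triangles, which in turn rests on her operator formula. We prove the formula for truncated monotone triangles directly, by choosing the entries one at a time. Each choice is accounted for by a finite geometric series and an identity in two variables. The proof is self-contained, covers all weights and refinements of the original theorem, and yields the operator formula as a special case. As a byproduct, we count Gog trapezoids and Gog pentagons by inversion numbers, minima and maxima simultaneously.
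\end{abstract}

\maketitle

\section{Introduction}

The first proof of the product formula for the number of alternating sign matrices, due to Zeilberger \cite{Z}, went through a stronger statement conjectured by Mills, Robbins and Rumsey \cite{MRR}: two families of arrays, now called \emph{Gog trapezoids} and \emph{Magog trapezoids}, are equinumerous. Zeilberger expressed both numbers as constant terms and compared them. Krattenthaler \cite{K} then proposed a generalization that keeps track of minima and maxima, and Biane and Cheballah \cite{BC} proposed a variant for pentagonal shapes.

For the Gog side of these conjectures, Fischer \cite{F18} found constant term formulas. Her central result is a weighted enumeration of \emph{truncated monotone triangles} \cite[Theorem~5 and Corollary~6]{F18}, from which she deduces the formulas for Gog trapezoids \cite[Theorems~7--9]{F18} and Gog pentagons. The proof has several stages. It starts with the operator formula for monotone triangles \cite{F06}, for which the shortest proofs known to us are those in \cite{F10,F16}; see \cite{FK} for a bijective proof and \cite{FS} for a multivariate version. Next, difference operators are shown to truncate diagonals \cite{F11,F12}. Both stages are then extended to include inversion numbers, and finally the operators are translated into constant terms.

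In this article, we replace these stages by one argument on the constant term itself. The operator formula is not an input, and we need no polynomiality, no sums with reversed limits and no enumeration of Gelfand--Tsetlin patterns. We write the factor belonging to one entry as a finite geometric series plus a remainder. The terms of the series are the choices for the next entry, except for the largest choice. By antisymmetry, the remainder is exactly this largest choice, together with the strictness condition that it imposes on its neighbour. Truncated diagonals are carried along as passive factors and require no separate argument.

The closest earlier proof is that of \cite[Section~5]{F10}. The two rules in our Lemma~\ref{rules} occur there in operator language, as does the determinant that records the top entry. The second rule is also stated in \cite[Section~3]{F19}, as a consequence of the truncation theorem. What differs is their use. In \cite{F10}, a summation operator with arbitrary integer limits produces an alternating sum, which is then reassembled into a determinant. Here every term that appears counts a class of arrays. Verifying a constant term formula against a recursion is also Zeilberger's method in \cite[Act~II]{Z}, and treating the collision of two neighbours by antisymmetry is the mechanism of the coordinate Bethe ansatz \cite{L}. Cutting off diagonals in order to count minima and maxima is taken from \cite{F18}; see \cite{H} for a related weighted enumeration.

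Section~\ref{trees} contains the main theorem and its proof. In Section~\ref{app}, we deduce the formulas for Gog trapezoids and pentagons. There we combine the inversion numbers with minima and maxima, which the method of \cite{F18} handles only separately. The results of \cite[Sections~4 and~5]{F18} on Magog trapezoids and antisymmetrizers are proved by other methods and are not discussed here. We first recall the objects to be counted.

\subsection*{Gog trapezoids and their statistics}

The \emph{triangle of order $n$} consists of the positions $(i,j)$ with $1\le j\le i\le n$, where $i$ is the row, counted from the top. The \emph{SW neighbour} of $(i,j)$ is $(i+1,j)$ and its \emph{SE neighbour} is $(i+1,j+1)$. The position $(i,j)$ lies in the $j$-th \emph{NE-diagonal} and in the $(n-i+j)$-th \emph{SE-diagonal}.

Let $m\ge 0$ and $1\le k\le n$. An \emph{$(m,n,k)$-Gog trapezoid} is a filling $(g_{i,j})$ of the first $k$ NE-diagonals with positive integers such that
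\begin{equation}\label{gogdef}
g_{i+1,j}\le g_{i,j}\le g_{i+1,j+1},\qquad g_{i,j}<g_{i,j+1},\qquad g_{i,j}\le m+n-i+j,
\end{equation}
each inequality being imposed whenever its entries exist. A \emph{minimum} is an entry $1$, and a \emph{maximum} is an entry $g_{i,k}$ that attains the upper bound in \eqref{gogdef}. The \emph{inversion number} $\inv$ counts the entries that equal their SE neighbour, and the \emph{complementary inversion number} $\inv'$ counts those that equal their SW neighbour.

\section{Truncated monotone triangles: the formula and its proof}
\label{trees}

\subsection{$(\mathbf s,\mathbf t)$-trees and their weights}

Let $s_1\ge\dots\ge s_n\ge0$ and $0\le t_1\le\dots\le t_n$ be integers with $s_it_i=0$ for all $i$. (These are the sequences of \cite{F18}, padded with zeros.) In the triangle of order $n$, delete the lowest $s_i$ positions of the $i$-th NE-diagonal and the lowest $t_i$ positions of the $i$-th SE-diagonal. We call $(n-s_i-t_i,\,i-t_i)$ the \emph{$i$-th foot}. It is the new lower end of the shortened diagonal, or the position $(n,i)$ if $s_i=t_i=0$. As in \cite{F18}, the two truncations must not interfere: in each row, the deleted positions and feet coming from the left must be disjoint from those coming from the right. That is,
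\begin{equation}\label{shape}
\#\{i : s_i+t_i\ge h\}\le n-h\qquad\text{for } 1\le h\le n.
\end{equation}
The remaining positions other than the feet are those that have both a SW and a SE neighbour. They are called \emph{regular}.

An \emph{$(\mathbf s,\mathbf t)$-tree with feet $b_1,\dots,b_n$} is a filling of this shape with integers such that
\begin{itemize}
\item the $i$-th foot contains $b_i$,
\item every regular entry is at least its SW neighbour and at most its SE neighbour,
\item adjacent regular entries in a row are distinct.
\end{itemize}
For $\mathbf s=\mathbf t=\mathbf 0$, these are the monotone triangles with bottom row $b_1,\dots,b_n$.

The weight $\wt(T)$ of a tree $T$ is a product over its regular entries. An entry contributes $v$ if it equals its SW neighbour and $u$ if it equals its SE neighbour. When the neighbour in question is the $i$-th foot, these factors are replaced by $v_i$ and $u_i$, respectively. Only feet at the ends of rows may have special weights:
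\begin{equation}\label{ends}
v_i=v \text{ unless } i=1 \text{ or } s_{i-1}>s_i,\qquad
u_i=u \text{ unless } i=n \text{ or } t_i<t_{i+1}.
\end{equation}
The choice $u_i=u$, $v_i=v$ for all $i$ gives the weight $u^{\inv}v^{\inv'}$ of \cite{F18}. Changing $v_i$ to $1$ for $i\in I$ and $u_j$ to $1$ for $j\in J$ gives the weight $u^{\inv_J}v^{\inv'_I}$ considered there for sets $I,J$ of exceptional diagonals.

\subsection{The constant term formula}

We work with formal power series whose coefficients are polynomials over $\mathbb Q$ in the weights. Put $z_i=1+x_i$ and
\begin{gather*}
S(x,y)=1+(1-v)x+u(y+xy),\qquad L(x)=\frac{-x}{1+(1-v)x},\qquad R(x)=\frac{x}{1+ux},\\
\lambda_\alpha(x)=1+(\alpha-v)L(x)=\frac{1+(1-\alpha)x}{1+(1-v)x},\qquad
\rho_\beta(x)=1+(\beta-u)R(x)=\frac{1+\beta x}{1+ux}.
\end{gather*}
Note that $\lambda_v=\rho_u=1$. Fix an integer $q\ge0$, which serves only to record the top entry. For a power series $f$ in $x_1,\dots,x_n$, define
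$$
\langle f\rangle_n=\ct\; f\, D_n\prod_{1\le i<j\le n}S(x_i,x_j),\qquad
D_n=\det_{1\le i,j\le n}\left(x_i^{-(j-1)-q[j=n]}\right).
$$
Here $\ct$ is the constant term in all the $x_i$, and $[j=n]$ is $1$ if $j=n$ and $0$ otherwise. We write $\langle\,\cdot\,\rangle_{n-1}$ for the same functional in any $n-1$ of the variables, taken in their natural order. If $q=0$, then
\begin{equation}\label{vand}
D_n=\prod_{i=1}^n x_i^{-n+1}\prod_{1\le i<j\le n}(x_i-x_j).
\end{equation}
If $q>0$ and the top position is a foot, we give this foot the ordinary weights $u,v$. This does not affect $\wt$, as nothing lies above it.

\begin{theo}\label{main}
Assume \eqref{shape} and \eqref{ends}, and let $b_1<\dots<b_n$ be integers. Then
\begin{equation}\label{formula}
\sum_T \wt(T)\binom{\tp(T)}{q}
=\Big\langle \prod_{i=1}^n z_i^{b_i}\,L(x_i)^{s_i}R(x_i)^{t_i}\,\lambda_{v_i}(x_i)\,\rho_{u_i}(x_i)\Big\rangle_n ,
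\end{equation}
where $T$ runs over the $(\mathbf s,\mathbf t)$-trees with feet $b_1,\dots,b_n$, and $\tp(T)$ is the top entry of $T$. If $u$, $v$ and all $u_i$, $v_i$ are equal to $1$, then it suffices that $b_1\le\dots\le b_n$.
\end{theo}

For $q=0$ and the two choices of weights mentioned above, this is the constant term formula of \cite[Corollary~6]{F18}. Its refinement by the top entry and its operator form are read off in Section~\ref{forms}.

\subsection{Proof of the formula}

We use only two properties of the functional.

\begin{lem}\label{rules}
Let $n\ge2$ and let $f$ be a power series in $x_1,\dots,x_n$.
\begin{enumerate}
\item[(a)] If $f$ is symmetric in $x_i$ and $x_{i+1}$, then $\langle f\,S(x_{i+1},x_i)\rangle_n=0$.
\item[(b)] For $1\le r\le n$, we have
$\big\langle f\prod_{i<r}L(x_i)\prod_{j>r}R(x_j)\big\rangle_n=\big\langle f|_{x_r=0}\big\rangle_{n-1}$.
\end{enumerate}
\end{lem}

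\begin{proof}
(a) The extra factor makes the product of the $S$'s symmetric in $x_i,x_{i+1}$, while $D_n$ is antisymmetric. An antisymmetric series has constant term zero.

(b) Expand $D_n$ along its first column, which consists of $1$'s:
$$
D_n=\sum_{i=1}^n(-1)^{i-1}D_{n-1}(x_1,\dots,\widehat{x_i},\dots,x_n)\prod_{j\ne i}x_j^{-1}.
$$
The $i$-th term is free of $x_i$, and it is multiplied by a power series that is divisible by $x_i$ unless $i=r$. So only the $r$-th term contributes, and taking the constant term in $x_r$ means setting $x_r=0$. Now $L(x_i)S(x_i,0)=-x_i$ and $R(x_j)S(0,x_j)=x_j$, and these factors cancel $(-1)^{r-1}\prod_{j\ne r}x_j^{-1}$.
\end{proof}

For $\mathbf c=(c_l,\dots,c_r)$, write $\mathbf a\prec\mathbf c$ if $\mathbf a=(a_l,\dots,a_{r-1})$ is a strictly increasing sequence of integers with $c_i\le a_i\le c_{i+1}$ for all $i$. Let $w_{\alpha,\beta}(\mathbf a,\mathbf c)$ be the product of a factor $v$ for each equality $a_i=c_i$ and a factor $u$ for each equality $a_i=c_{i+1}$, except that $a_l=c_l$ contributes $\alpha$ and $a_{r-1}=c_r$ contributes $\beta$. The next lemma removes one row.

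\begin{lem}\label{row}
Let $n\ge2$ and $1\le l\le r\le n$, let $c_l<\dots<c_r$ be integers, and let $g$ be a power series that does not involve $x_l,\dots,x_r$. Then
\begin{equation}\label{rowid}
\Big\langle g\,\lambda_\alpha(x_l)\,z_l^{c_l}\cdots z_r^{c_r}\,\rho_\beta(x_r)\prod_{i<l}L(x_i)\prod_{j>r}R(x_j)\Big\rangle_n
=\sum_{\mathbf a\prec\mathbf c}w_{\alpha,\beta}(\mathbf a,\mathbf c)\,
\big\langle g\,z_l^{a_l}\cdots z_{r-1}^{a_{r-1}}\big\rangle_{n-1}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $r-l$. The case $r=l$ is Lemma~\ref{rules}(b), so let $r>l$.

Both sides have degree at most one in $\beta$. The coefficient of $\beta$ is obtained on the left by replacing $\rho_\beta(x_r)$ with $R(x_r)$, and on the right by keeping the rows with $a_{r-1}=c_r$. These coefficients agree by \eqref{rowid} for $(c_l,\dots,c_{r-1})$, with $g z_r^{c_r}$ in place of $g$ and $u$ in place of $\beta$. We may therefore assume $\beta=u$, so that $\rho_\beta=1$.

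Put $b=c_l$ and $c=c_{l+1}$. With $z=1+x$, we have
\begin{align}
\lambda_\alpha(x)\,z^b&=L(x)\left(\alpha z^b+z^{b+1}+\dots+z^{c-1}\right)+\lambda_1(x)\,z^c,\label{geo}\\
\lambda_1(x)&=u\,L(x)\,\lambda_0(y)+\lambda_1(x)\lambda_1(y)\,S(y,x).\label{meet}
\end{align}
The first identity is a geometric series, since $L=(1-z)\lambda_1$ and $\lambda_\alpha=\lambda_1+(\alpha-1)L$. After clearing denominators, the second reads $1+(1-v)y=-ux(1+y)+S(y,x)$.

Apply \eqref{geo} with $x=x_l$. In the remainder $\lambda_1(x_l)z_l^cz_{l+1}^c$, substitute \eqref{meet} with $(x,y)=(x_l,x_{l+1})$. The last term of \eqref{meet} contributes nothing, by Lemma~\ref{rules}(a). So, on the left of \eqref{rowid}, we may replace $\lambda_\alpha(x_l)z_l^b$ with
$$
L(x_l)\left(\alpha z_l^b+z_l^{b+1}+\dots+z_l^{c-1}\right)\lambda_v(x_{l+1})
\;+\;L(x_l)\,u\,z_l^c\,\lambda_0(x_{l+1}).
$$
There is one term for each choice of $a_l\in\{b,\dots,c\}$, and its coefficient is the weight of that choice. To each term we apply \eqref{rowid} for $(c_{l+1},\dots,c_r)$, with $gz_l^{a_l}$ in place of $g$. If $a_l<c$, then the equality $a_{l+1}=c$ receives its ordinary weight $v$. If $a_l=c$, it receives the weight $0$, which is precisely the condition $a_l<a_{l+1}$. Summing over $a_l$ gives the right side of \eqref{rowid}.
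\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $b_1<\dots<b_n$]
We use induction on $n$. For $n=1$, both sides equal $\binom{b_1}{q}$. Let $n\ge2$. By \eqref{shape}, the indices with $s_i=t_i=0$ form a non-empty interval $l,\dots,r$, and the bottom row of every tree is $\mathbf c=(b_l,\dots,b_r)$. We have $s_i>0$ for $i<l$ and $t_j>0$ for $j>r$. By \eqref{ends}, the right side of \eqref{formula} therefore has the form of the left side of \eqref{rowid}, with $\alpha=v_l$ and $\beta=u_r$.

The regular entries in row $n-1$ of a tree form an arbitrary row $\mathbf a\prec\mathbf c$, and they contribute $w_{\alpha,\beta}(\mathbf a,\mathbf c)$ to its weight. Deleting row $n$ leaves an arbitrary tree of order $n-1$ with the increasing feet
$$
b_1,\dots,b_{l-1},\,a_l,\dots,a_{r-1},\,b_{r+1},\dots,b_n .
$$
Its shape is obtained by omitting the index $r$ and lowering every positive $s_i$ and $t_j$ by one. The new feet $a_i$ have the ordinary weights $u,v$, so \eqref{shape} and \eqref{ends} still hold. By induction, the left side of \eqref{formula} for these smaller trees equals the bracket indexed by $\mathbf a$ in \eqref{rowid}. Lemma~\ref{row} completes the proof.
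\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $b_1\le\dots\le b_n$ and all weights equal to $1$]
It suffices to extend Lemma~\ref{row} to weakly increasing $\mathbf c$ when $u=v=\alpha=\beta=1$. Now $\lambda_1=1$ and $\lambda_0(x)=1+x$, and \eqref{geo} also holds for $b=c$, with an empty sum. We use the same induction, in which the term with $a_l=c$ now leads to the row $(c+1,c_{l+2},\dots,c_r)$ with $\alpha=1$. This row is weakly increasing unless $r\ge l+2$ and $c_{l+2}=c$. In that case $a_l=c$ is impossible, and we must show that the remainder in \eqref{geo} contributes zero. It depends on $x_l,x_{l+1},x_{l+2}$ only through $Z^c$, where $Z=z_lz_{l+1}z_{l+2}$. Since $S(x_{i+1},x_i)=1-z_{i+1}+z_iz_{i+1}$, we have
$$
Z^c=\frac{Z^c}{1+Z}\Big(z_{l+2}\,S(x_{l+1},x_l)+S(x_{l+2},x_{l+1})\Big).
$$
The fraction is a power series, and both summands contribute zero by Lemma~\ref{rules}(a).
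\end{proof}

\subsection{The top entry and the operator form}
\label{forms}

Let $h_q$ denote the complete homogeneous symmetric polynomial of degree $q$.

\begin{cor}\label{top}
In the setting of Theorem~\ref{main}, let $A\le a\le B$ be integers with $A\le b_1$ and $b_n\le B$. Suppose that a foot in the top position, if there is one, has ordinary weights. To restrict the generating function to trees with top entry $a$, multiply the expression whose constant term is taken in \eqref{formula} for $q=0$ by
$$
\prod_{i=1}^n z_i^{-A}\;\sum_{q=0}^{B-A}(-1)^{a+A+q}\binom{q}{a-A}\,h_q(x_1^{-1},\dots,x_n^{-1}).
$$
\end{cor}

\begin{proof}
By the bialternant formula, $D_n$ is the product of \eqref{vand} and $h_q(x_1^{-1},\dots,x_n^{-1})$. Apply Theorem~\ref{main} after subtracting $A$ from all entries, and use binomial inversion: for $A\le c\le B$, the sum $\sum_{q=0}^{B-A}(-1)^{a+A+q}\binom{q}{a-A}\binom{c-A}{q}$ is $1$ if $c=a$ and $0$ otherwise.
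\end{proof}

The operator form is a change of notation. Let $\e_i$ be the shift $b_i\mapsto b_i+1$, and put $\Delta_i=\e_i-1$. Multiplying $z_i^{b_i}$ by $x_i$ amounts to applying $\Delta_i$, and $\ct\, z_i^{b_i}x_i^{-j}=\binom{b_i}{j}$. Hence
$$
\Big\langle f\prod_{i=1}^n z_i^{b_i}\Big\rangle_n
=f(\Delta_1,\dots,\Delta_n)\prod_{i<j}S(\Delta_i,\Delta_j)\,\det_{1\le i,j\le n}\binom{b_i}{j-1+q[j=n]} .
$$
We have $S(\Delta_i,\Delta_j)=\e_j\st_{j,i}$, where $\st_{j,i}=u\e_i+v\e_j^{-1}+(1-u-v)\e_i\e_j^{-1}$. For $q=0$ the determinant is $\prod_{i<j}(b_j-b_i)/(j-i)$, so the right side becomes
$$
f(\Delta_1,\dots,\Delta_n)\prod_{i<j}\st_{j,i}\;\prod_{i<j}\frac{b_j-b_i+j-i}{j-i}.
$$
Finally, $-L(\Delta_i)$ and $R(\Delta_i)$ are the $v$-forward and $u$-backward differences of \cite{F18}, while $\lambda_1(\Delta_i)$ and $\rho_1(\Delta_i)$ are the operators attached there to exceptional diagonals. Thus Theorem~\ref{main} and Corollary~\ref{top} give \cite[Theorem~5]{F18}. Their case $\mathbf s=\mathbf t=\mathbf 0$ gives \cite[Theorem~2, Corollary~3 and Theorem~4]{F18}.

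\section{Application: Gog trapezoids and Gog pentagons}
\label{app}

From now on $q=0$. Each monomial of $D_n$ then has the exponents $0,-1,\dots,-n+1$ in some order. Hence the bracket in \eqref{formula} vanishes whenever \eqref{shape} fails.

\subsection{Inversion numbers and maxima}

Fix a bottom row $1\le b_1<\dots<b_k\le m+k$. Extend an $(m,n,k)$-Gog trapezoid by writing the upper bounds of \eqref{gogdef} into the $(k+1)$-st NE-diagonal. This identifies the trapezoids having this bottom row with the trees for which $\mathbf s=\mathbf 0$, $t_1=\dots=t_k=0$, and
$$
t_j=j-k-1,\qquad b_j=m+j\qquad (k<j\le n).
$$
The regular entries are the entries of the trapezoid above its bottom row. Such an entry is a maximum precisely when it equals a SE neighbour that was added. Condition \eqref{ends} allows us to put $u_j=Q$ for $j>k$, and Theorem~\ref{main} gives the following.

\begin{theo}\label{gog}
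The generating function of $(m,n,k)$-Gog trapezoids with bottom row $b_1,\dots,b_k$, with respect to the weight
$u^{\inv}v^{\inv'}Q^{\#\text{\rm\ maxima above the bottom row}}$,
is the constant term of
\begin{multline}\label{gogformula}
\prod_{i=1}^k(1+x_i)^{b_i}x_i^{-n+1}\prod_{i=k+1}^n\frac{(1+Qx_i)(1+x_i)^{m+i}}{(1+ux_i)^{i-k}}\,x_i^{-n+i-k}\\
\times\prod_{1\le i<j\le n}(x_i-x_j)\big(1+(1-v)x_i+u(x_j+x_ix_j)\big).
\end{multline}
\end{theo}

\subsection{Minima}

There are no minima unless $b_1=1$, so assume this. If there are $p$ minima, they are the lowest $p$ entries of the first NE-diagonal. Delete all of them except the highest. We obtain a tree as before, but with $s_1=p-1$, in which no entry $1$ lies above the first foot. The latter condition is imposed by $v_1=0$. The deletion can always be undone, because all entries outside the first NE-diagonal are at least $2$. For the same reason, the weight that is lost is exactly $v^{p-1}$.

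The new shape satisfies \eqref{shape} for $p\le n$. For $p>n$ there is no trapezoid, and the bracket vanishes. So marking each minimum by $P$ multiplies \eqref{gogformula} by
$$
\sum_{p\ge1}P^pv^{p-1}L(x_1)^{p-1}\lambda_0(x_1)=\frac{P\,\lambda_0(x_1)}{1-PvL(x_1)} .
$$
After simplification, we obtain the next theorem.

\begin{theo}\label{gogmin}
The generating function of $(m,n,k)$-Gog trapezoids with bottom row $1,b_2,\dots,b_k$, with respect to the weight
$$
u^{\inv}v^{\inv'}P^{\#\text{\rm\ minima}}\,Q^{\#\text{\rm\ maxima above the bottom row}},
$$
is the constant term of \eqref{gogformula}, with $b_1=1$, multiplied by
$$
\frac{P\,(1+x_1)}{1+(1-v+Pv)x_1}.
$$
\end{theo}

Theorems~7 and~8 of \cite{F18} are the cases $u=v=Q=1$ and $Q=1$ of Theorem~\ref{gog}. The two formulas of \cite[Theorem~9]{F18} are the case $u=v=1$ of Theorems~\ref{gogmin} and~\ref{gog}.

\subsection{Gog pentagons}

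Let $k_L,k_R\le n$ and $k_L+k_R>n$. Put $k=k_L$ and $d=n-k_R$, so that $0\le d<k$. An \emph{$(m,n,k_L,k_R)$-Gog pentagon} is a filling of the positions that lie both in the first $k_L$ NE-diagonals and in the last $k_R$ SE-diagonals, subject to \eqref{gogdef} and $g_{i,j}\ge j$. Its bottom row satisfies $d<b_{d+1}<\dots<b_k\le m+k$. A \emph{bottom-minimum} is an entry of the leftmost SE-diagonal that attains its lower bound, and a \emph{bottom-maximum} is an entry of the rightmost NE-diagonal that attains its upper bound. The \emph{top-minima} are the entries $1$ and the \emph{top-maxima} are the entries $m+n$.

\begin{theo}\label{pent}
Weight a pentagon by $u^{\inv}v^{\inv'}$, with a further factor $Q_L$ for each bottom-minimum and $Q_R$ for each bottom-maximum above the bottom row. The generating function of the pentagons with bottom row $b_{d+1},\dots,b_k$ is
$$
\Big\langle\prod_{i=1}^{d}z_i^{i}L(x_i)^{d-i}\lambda_{Q_L}(x_i)\prod_{i=d+1}^{k}z_i^{b_i}\prod_{i=k+1}^{n}z_i^{m+i}R(x_i)^{i-k-1}\rho_{Q_R}(x_i)\Big\rangle_n .
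$$
Suppose $d\ge1$ and $k<n$. To restrict to pentagons with at least one top-minimum and at least one top-maximum, and to mark these entries by $P_L$ and $P_R$, replace $\lambda_{Q_L}(x_1)$ and $\rho_{Q_R}(x_n)$ with
$$
\frac{P_LQ_L\,L(x_1)\lambda_0(x_1)}{1-vP_LL(x_1)}\qquad\text{and}\qquad
\frac{P_RQ_R\,R(x_n)\rho_0(x_n)}{1-uP_RR(x_n)},
$$
respectively.
\end{theo}

\begin{proof}
Add the upper bounds as for trapezoids, and write the lower bounds into the $d$-th SE-diagonal. This gives a tree with $s_i=d-i$ and $b_i=i$ for $i\le d$, and \eqref{shape} holds because $d<k$. The first claim is Theorem~\ref{main} with $v_i=Q_L$ for $i\le d$ and $u_j=Q_R$ for $j>k$.

If there are $p\ge1$ top-minima, delete all entries $1$ of this tree except the highest, as in the previous subsection. This raises $s_1$ by $p$, sets $v_1=0$ and removes the weight $Q_Lv^{p-1}$. In the same way, $p'\ge1$ top-maxima raise $t_n$ by $p'$, set $u_n=0$ and remove the weight $Q_Ru^{p'-1}$. The two moving feet stay on the outer sides of the triangle, so \eqref{shape} fails only if one of them leaves the triangle or both reach the top position. In these cases there is no such pentagon, and the bracket vanishes. Summing over $p$ and $p'$ gives the second claim.
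\end{proof}

The pentagon formulas of \cite[Section~3]{F18} are, up to evident misprints there, the cases $Q_L=Q_R=1$ and $u=v=1$ of Theorem~\ref{pent}.

Finally, the top entry can be prescribed throughout this section. Corollary~\ref{top} applies directly to Theorem~\ref{gog} and to the first part of Theorem~\ref{pent}. In the sums over $p$ and $p'$, it is applied term by term to the shapes satisfying \eqref{shape}, omitting the factor $\lambda_0$ or $\rho_0$ of a foot that has reached the top position.

\end{document}
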